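\documentclass{llncs}
\usepackage{amssymb,amsmath}

\newtheorem{fact}{Fact}
\renewenvironment{proof}{\trivlist\item[]\emph{Proof}:}%
{\unskip\nobreak\hskip 1em plus 1fil\nobreak$\Box$\parfillskip=0pt\endtrivlist}
\newcommand{\eps}{\varepsilon}
\newcommand{\plog}{\operatorname{polylog}}
\newcommand{\bx}{\operatorname{box}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}

\begin{document}
\title{The Cost of Color in Orthogonal Range Reporting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In color range reporting we store $N$ colored points and must list the $k$ distinct colors that occur in a query box. In up to three dimensions this takes constant time per color with near-linear space. In $d\ge 4$ dimensions, the best published structures of near-linear size spend about $\log^{d-3}N$ time per color. We show that in external memory the right exponent is $\floor{d/2}-1$. With $N\plog N$ space, queries can be answered in $O(\plog N+\frac kB(\log N/\log\log N)^{\floor{d/2}-1})$ I/Os. We prove that the factor multiplying $k/B$ is optimal in the indexability model for every $d\ge4$, and the two bounds continue to match as the space grows. In the word RAM we save one more logarithmic factor. This gives $O(\plog N+k)$ query time with $N\plog N$ space in four and five dimensions, and with $N^{1+o(1)}$ space in every dimension.
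\end{abstract}

\section{Introduction}
Let $S$ be a set of $N$ points in $\mathbb{R}^d$, where $d$ is a constant. An orthogonal range reporting query asks for the points of $S$ in a box $Q=[a_1,b_1]\times\dots\times[a_d,b_d]$. In every dimension, a range tree answers it in $O(\plog N+k)$ time using $N\plog N$ space. Here and below, $k$ is the size of the answer.

In the \emph{color} (or categorical) version every point has a color, and we want only the distinct colors in $S\cap Q$. A range tree splits $Q$ into polylogarithmically many parts, and the same color may turn up in all of them. The basic question of the area is whether this repetition can be avoided, that is, whether colors can be reported as cheaply as points. In this paper we answer the question in external memory for all dimensions $d\ge 4$, and in the word RAM for $d=4$ and $d=5$. The answers in the two models are different.

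\paragraph{Previous Work.}
The problem goes back to Janardan and Lopez~\cite{JL93} and Gupta et al.~\cite{GJS95}; see~\cite{GJRS18} for a survey. Nekrich and Vitter~\cite{NV13} showed that in one dimension colors cost nothing extra: linear space suffices for $O(k+1)$ time, or for $O(k/B+1)$ I/Os with block size $B$. In two and three dimensions, $O(\plog N+k)$ time with near-linear space has been known since~\cite{GJS95}. Sharper logarithmic factors were obtained in~\cite{CN20,CHN20}.

For $d\ge4$, query time $O(\log N+k)$ is possible with $O(N^{1+\eps})$ space for any constant $\eps>0$~\cite{GJS97}. The lack of a comparable structure of near-linear size was pointed out in~\cite{KN08}. The best published bound for near-linear space is due to Chan, He, and Nekrich~\cite{CHN20}, who spend $O((\log N/\log\log N)^{d-3}\log\log N)$ expected time per color. Their bound comes from adding one level of range trees for each dimension beyond the third.

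The three-dimensional case is easier for a geometric reason. A union of $n$ orthants in $\mathbb{R}^3$ can be cut into $O(n)$ disjoint boxes. If this is done for each color, a color query becomes a box stabbing query that meets every color at most once. In $\mathbb{R}^d$ such a partition may need $\Theta(n^{\floor{d/2}})$ boxes~\cite{BSTY98,KRSV08}.

Lower bounds for point reporting~\cite{C90,AAL12} carry over to colors, but they do not exclude constant cost per color. Glazenburg and Staals~\cite{GS26} recently proved a per-color lower bound in the arithmetic model. It concerns a harder problem, in which the total weight of each color must also be computed.

\paragraph{Our Results.}
Throughout the paper $d\ge4$ and
\[ D=\floor{d/2},\qquad \gamma=D-1 .\]
Our starting point is geometric. For any $2\le b\le N$, a union of $N$ orthants can be covered exactly by $N(b\log N)^{O(1)}$ boxes so that no point lies in more than $O((\log_bN)^{\gamma})$ of them (Theorem~\ref{thm:cover}). This gives data structures of size $N(b\log N)^{O(1)}$ that pay a factor $O((\log_bN)^\gamma)$ per color on a pointer machine and in external memory (Theorem~\ref{thm:upper}).

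In external memory this factor is optimal. If the points are stored with redundancy $\rho$, then the factor is $\Omega((\log N/\log(\rho\log N))^{\gamma})$, even if we allow an additive query term as large as $N^{1-\eps}/B$ (Theorem~\ref{thm:lower}). In particular, $O(\plog N+k/B)$ I/Os require a redundancy of $N^{\Omega(1)}$ already in four dimensions. For point reporting, polylogarithmic redundancy is enough in every dimension~\cite{AAL09}.

In the word RAM the repeated occurrences of a color can be skipped many at a time, which saves a factor $\log N/\log\log N$ (Theorem~\ref{thm:ram}). For $d\le5$ nothing is left of the overhead. Table~\ref{tab:res} summarizes the results.

\begin{table}[tb]
\centering
\begin{tabular}{|l|l|c|c|c|}
\hline
Ref. & Model & Dim. & Space & Cost per color\\ \hline
\cite{NV13} & RAM; I/O & $1$ & $O(N)$ & $O(1)$; $O(1/B)$\\
\cite{GJS95,CN20} & RAM & $2,3$ & $N\plog N$ & $O(1)$\\
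\cite{GJS97} & RAM & $d$ & $O(N^{1+\eps})$ & $O(1)$\\
\cite{CHN20} & RAM & $d$ & $N\plog N$ & $O(\mu^{d-3}\log\log N)$\\ \hline
Thm.~\ref{thm:ram} & RAM & $4,5$ & $N\plog N$ & $O(1)$\\
Thm.~\ref{thm:ram} & RAM & $d$ & $N\plog N$ & $O(\mu^{\floor{d/2}-2})$\\
Thm.~\ref{thm:ram} & RAM & $d$ & $N^{1+o(1)}$ & $O(1)$\\
Thm.~\ref{thm:upper} & Pointer machine & $d$ & $N\plog N$ & $O(\mu^{\floor{d/2}-1})$\\
Thms.~\ref{thm:upper}, \ref{thm:lower} & I/O & $d$ & $N\plog N$ & $\Theta(\mu^{\floor{d/2}-1}/B)$\\ \hline
\end{tabular}
\caption{Previous and new bounds for color reporting, with $\mu=\log N/\log\log N$. Space is in words. Additive query terms, which are at most polylogarithmic, are omitted.}
\label{tab:res}
\end{table}

Our word RAM has words of at least $\log N$ bits, and colors are integers between $1$ and $N$. All query algorithms are deterministic, and their bounds hold in the worst case. Preprocessing takes expected polynomial time. Hidden constants and the exponents in $\plog N$ depend on $d$. They are large, and we have not tried to optimize them. The lower bound holds for $B\ge\log^{d+1}N$ and assumes that points are indivisible, in the sense of Section~\ref{sec:lower}. It does not apply to the word RAM, where constant time per color with $N\plog N$ space remains open for $d\ge6$.

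Logarithms are binary, and $N$ is assumed to be sufficiently large. We use the Chernoff bound in one form only: a sum of independent $0/1$ variables with mean at most $\nu$ exceeds $2\nu$ with probability at most $e^{-\nu/3}$.

\section{Covering an Orthant by Tiles}\label{sec:tiles}
In this section we prove the lemma on which both upper bounds rest. It covers an orthant by a small number of boxes. On each box, half of the coordinates can be rounded, and the remaining ones have almost no effect on the answer.

\paragraph{Dominance Queries.}
We write $p\le q$ if $p_j\le q_j$ for all $j$. A \emph{dominance query} $q$ asks for the colors of the points $p\le q$. General queries reduce to dominance queries in the standard way~\cite{GJS95}. We replace coordinates by ranks and build a balanced binary tree on each axis. A query interval is a single leaf, or else it splits, at the lowest common ancestor of its endpoints, into a suffix of one node and a prefix of another. For every $d$-tuple of nodes whose box contains a point, and for each of the $2^d$ reflections, we store a dominance structure on the points in that box. These subsets have total size $O(N\log^dN)$, and an answer is the union of at most $2^d$ dominance answers.

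From now on $S$ is one such subset, and $n=|S|\le N$. Fix a base $2\le b\le N$, and let $h=\ceil{\log_bN}$. Points and queries lie in the grid $G=\{0,\dots,b^h-1\}^d$, whose side is at most $N^2$. Boxes are products of integer intervals. The least and the greatest point of a box $\beta$ are denoted by $\beta^-$ and $\beta^+$. The \emph{orthant} of $p$ is $\mathcal{O}(p)=\{z\in G\mid z\ge p\}$.

\begin{fact}\label{fact:stab}
Any $x$ boxes in $G$ can be stored in lists of total length $O(x\log^dN)$ with the following property. Given $q$, we can find in $O(\log^{d+1}N)$ time $O(\log^dN)$ lists that together hold exactly the boxes containing $q$, each one once.
\end{fact}
\begin{proof}
Split every box into $O(\log^dN)$ disjoint products of dyadic intervals. Keep one list for each product that occurs, and index the lists by a search tree. A point lies in $O(\log^dN)$ such products.
\end{proof}

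\paragraph{Scales.}
A \emph{scale} is a pair $\sigma=(J,\tau)$, where $J$ is a set of at most $D$ coordinates and $\tau\in\{0,\dots,h\}^J$. The set $J$ may be empty. There are $\Lambda=O(h^D)$ scales. For $z\in G$, we obtain $z^\sigma$ as follows. For each $j\in J$, keep the $\tau_j$ leading base-$b$ digits of $z_j$ and set the other digits to zero. Coordinates outside $J$ are unchanged. Thus $z^\sigma\le z$, and $z^{(J,\tau)}$ is monotone in both $z$ and $\tau$.

Let $A(z)$ be the set of colors of the points $p\le z$. For a scale $\sigma=(J,\tau)$ and a color $c$, define
\begin{gather*}
A_\sigma(z)=A(z^\sigma),\qquad
H_\sigma(z)=\bigcup_{\tau'\le\tau,\ \tau'\ne\tau}A_{(J,\tau')}(z),\\
W_{\sigma,c}(z)=\{\,p\in S\mid p\le z^\sigma \text{ and $p$ has color }c\,\}.
\end{gather*}
All three sets grow with $z$, and $H_\sigma(z)\subseteq A_\sigma(z)\subseteq A(z)$. We say that $c$ is \emph{new} for $z$ at scale $\sigma$ if $c\in A_\sigma(z)\setminus H_\sigma(z)$.

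\begin{fact}\label{fact:anti}
For fixed $z$, $c$, and $J$, the vectors $\tau$ such that $c$ is new for $z$ at $(J,\tau)$ form an antichain. Hence $c$ is new for $z$ at $O(h^\gamma)$ scales.
\end{fact}
\begin{proof}
These vectors are the minimal $\tau$ with $c\in A_{(J,\tau)}(z)$. Two vectors that differ in only one coordinate are comparable. So for $J\neq\emptyset$ an antichain has at most $(h+1)^{|J|-1}\le(h+1)^\gamma$ elements. For $J=\emptyset$ there is only one scale.
\end{proof}

\paragraph{Tiles.}
Fix $0<\delta\le1/2$. A \emph{tile} is a box $\beta$, tagged with a color $c$ and a scale $\sigma$, such that
\begin{itemize}
\item[(T1)] $c$ is new at scale $\sigma$ for every $z\in\beta$;
\item[(T2)] $|X(\beta^+)|\le(1+\delta)\,|X(\beta^-)|$ for each $X\in\{A_\sigma,H_\sigma,W_{\sigma,c}\}$.
\end{itemize}
Tiles are found by means of a theorem of B\'ar\'any and Lehel~\cite{BL87}; see~\cite{ABKKW06} for a better constant. Let $\bx(u,v)$ be the smallest box that contains $u$ and $v$.

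\begin{lemma}[\cite{BL87}]\label{lem:BL}
Every finite set $Y\subset\mathbb{R}^d$ has a subset $Y'$, of size bounded by a function of $d$ alone, such that the boxes $\bx(u,v)$ with $u,v\in Y'$ cover $Y$.
\end{lemma}

Since $Y'$ has constant size, exhaustive search finds it in polynomial time.

\begin{lemma}\label{lem:tile}
There is a number $\kappa=(b\delta^{-1}\log N)^{O(1)}$ such that, for every $p\in S$, the orthant $\mathcal{O}(p)$ is the union of at most $\kappa$ tiles that have the color of $p$.
\end{lemma}
\begin{proof}
Let $c$ be the color of $p$. Each interval $[p_j,b^h-1]$ splits into at most $bh$ intervals, each consisting of all numbers with a given base-$b$ prefix. Hence $\mathcal{O}(p)$ splits into at most $(bh)^d$ products of such intervals. Let $R$ be one of them, with prefix lengths $\ell_1,\dots,\ell_d$. It suffices to cover $R$.

Take $y\in R$ and a set $J$ with $|J|\le D$, and let $\ell_J=(\ell_j)_{j\in J}$. The point $y^{(J,\ell_J)}$ still lies in $R$, so $c\in A_{(J,\ell_J)}(y)$. Therefore $c$ is new for $y$ at some scale $(J,\tau)$ with $\tau\le\ell_J$. Choose one such scale and call it $\sigma_J(y)$.

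The \emph{label} of $y$ records four things for every $J$: the scale $\sigma=\sigma_J(y)$, and the three numbers $\floor{\log_{1+\delta}|X(y)|}$ for $X\in\{A_\sigma,H_\sigma,W_{\sigma,c}\}$. We use $-\infty$ if $X(y)$ is empty. There are fewer than $2^d$ sets $J$, so the number of labels is $(\delta^{-1}\log N)^{O(1)}$. We apply Lemma~\ref{lem:BL} to each class of points of $R$ with a common label. This covers $R$ by $(\delta^{-1}\log N)^{O(1)}$ boxes $\bx(u,v)\subseteq R$, where $u$ and $v$ have the same label.

We claim that every such box $\beta=\bx(u,v)$ is a tile. The sets $\{j\mid u_j<v_j\}$ and $\{j\mid u_j>v_j\}$ are disjoint, so one of them has at most $D$ elements. After exchanging $u$ and $v$ if necessary, $J=\{j\mid u_j<v_j\}$ satisfies $|J|\le D$. Let $\sigma=(J,\tau)=\sigma_J(u)=\sigma_J(v)$.

Outside $J$, the corner $\beta^-$ agrees with $v$ and the corner $\beta^+$ agrees with $u$. In a coordinate $j\in J$, all points of $R$ share their first $\ell_j\ge\tau_j$ digits. Thus, for every $\tau'\le\tau$,
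\[ (\beta^-)^{(J,\tau')}=v^{(J,\tau')}\quad\text{and}\quad(\beta^+)^{(J,\tau')}=u^{(J,\tau')}. \]
It follows that $X(\beta^-)=X(v)$ and $X(\beta^+)=X(u)$ for each of the three sets $X$. Now (T2) holds because the labels are equal. Moreover, $c$ is new at $\sigma$ for both $v$ and $u$, so $c\in A_\sigma(\beta^-)$ and $c\notin H_\sigma(\beta^+)$. By monotonicity, this gives (T1).
\end{proof}

\section{Color Reporting with Boxes of Small Overlap}\label{sec:cover}
By Fact~\ref{fact:anti}, the tiles of one color that contain a given point have only $O(h^\gamma)$ different scales. In this section we make tiles of equal color and scale disjoint, and then derive a data structure. We set $\delta=1/2$.

\paragraph{Pruning.}
Fix a color $c$ with $n_c$ points, and let $U_c$ be the union of their orthants. Start with the at most $\kappa n_c$ tiles that Lemma~\ref{lem:tile} provides for these points. Their union is $U_c$. Suppose that the orthant of some point $p$ of color $c$ contains more than $\kappa$ of the current tiles. Then we replace all tiles contained in $\mathcal{O}(p)$ by the at most $\kappa$ tiles that Lemma~\ref{lem:tile} provides for $p$. The union is unchanged and the number of tiles decreases. When this process stops, the orthant of every point of color $c$ contains at most $\kappa$ tiles.

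\begin{fact}\label{fact:degree}
After pruning, each tile of color $c$ intersects at most $3\kappa$ tiles of color $c$ that have the same scale.
\end{fact}
\begin{proof}
For a tile $\beta$ of scale $\sigma$, let $W_\beta=W_{\sigma,c}(\beta^-)$. This set is not empty, by (T1). If $p\in W_\beta$, then $\beta\subseteq\mathcal{O}(p)$. Hence each point belongs to at most $\kappa$ sets $W_\beta$, and for every $\beta$ we have
\[\sum_{\beta'}|W_\beta\cap W_{\beta'}|\le\kappa|W_\beta| .\]
Suppose that $\beta$ and $\beta'$ both have scale $\sigma$ and contain a point $z$. Then $W_\beta$ and $W_{\beta'}$ are subsets of $W_{\sigma,c}(z)$. By (T2), each contains at least two thirds of that set. So $|W_\beta\cap W_{\beta'}|\ge|W_{\sigma,c}(z)|/3\ge|W_\beta|/3$. At most $3\kappa$ terms of the sum can be this large.
\end{proof}

Now order the tiles arbitrarily, and remove from each tile all earlier tiles of the same scale. By Fact~\ref{fact:degree}, at most $3\kappa$ boxes are removed from a tile. Their facets cut what remains into at most $(6\kappa+1)^d$ disjoint boxes. The resulting boxes cover $U_c$. A point $z$ lies in at most one of them for each scale, and by (T1) only for scales at which $c$ is new for $z$. So $z$ lies in $O(h^\gamma)$ boxes. Translating back from ranks to real coordinates, with half-open boxes, we obtain the following theorem.

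\begin{theorem}\label{thm:cover}
Let $2\le b\le N$. The union of $n\le N$ orthants $\{z\in\mathbb{R}^d\mid z\ge p\}$ is also the union of $n(b\log N)^{O(1)}$ boxes, such that every point lies in $O((\log_bN)^{\floor{d/2}-1})$ of the boxes.
\end{theorem}

\paragraph{Answering Queries.}
We store the boxes of all colors in the structure of Fact~\ref{fact:stab}, and sort each list by color. A box $\beta$ of color $c$ satisfies $\beta^-\in U_c$, so it lies in the orthant of some point of color $c$. The list entry for $\beta$ holds this point and its color.

A query $q$ reads $O(\log^dN)$ lists. They contain exactly the colors of $A(q)$, each $O(h^\gamma)$ times. In external memory all lists are stored consecutively in one array, so reading them costs $O(\log^{d}N+kh^\gamma/B)$ I/Os.

\paragraph{Removing Duplicates.}
In internal memory we mark a color when it is first seen, and we clear the marks after the query, as in~\cite{NV13}. On a pointer machine, each list entry points to a record that holds the mark of its color. In external memory we merge the $O(\log^dN)$ sorted lists obtained from all $2^d$ dominance queries. If main memory holds $\log^\eps N$ blocks, for some constant $\eps>0$, this takes $O(1)$ passes.

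\begin{theorem}\label{thm:upper}
For every $d\ge4$ and $2\le b\le N$, there is a data structure of $N(b\log N)^{O(1)}$ words that answers $d$-dimensional color reporting queries on a pointer machine in
\[O\bigl(\log^{d+1}N+k(\log_bN)^{\floor{d/2}-1}\bigr)\]
time. If main memory holds $\log^\eps N$ blocks, the same space suffices to answer queries in $O(\log^{d+1}N+\frac kB(\log_bN)^{\floor{d/2}-1})$ I/Os.
\end{theorem}

\section{Color Reporting in the Word RAM}\label{sec:ram}
To go further we replace colors by hash values of $O(\log\log N)$ bits and merge packed lists of these values. Merging the lists of Section~\ref{sec:cover} pairwise would take $\Theta(\log\log N)$ rounds, and each round could involve $\Theta(kh^\gamma)$ entries. We avoid this loss in two steps. First we arrange that there is only one list for each scale. Then we merge nearby scales first, so that the number of entries falls geometrically.

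A \emph{request} is a rooted tree with $O(1)$ children per node, in which each leaf points to a stored list of distinct colors or to an empty list. Its \emph{answer} is the union of these lists. Its \emph{volume} is the sum, over all nodes, of the number of distinct colors in the lists below the node. The next lemma is proved in Appendix~\ref{sec:merge}.

\begin{lemma}\label{lem:merge}
Suppose we are given lists of total length $T=N^{O(1)}$ and a family of $N^{O(1)}$ requests, each with $\plog N$ nodes. There is a data structure of $O(T\log\log N)$ words, using a universal table of $o(N)$ words, that answers any request of the family in
\[O(\plog N+k+V\log\log N/\log N)\]
time. Here $k$ is the size of the answer and $V$ is the volume of the request.
\end{lemma}

\paragraph{Selected Tiles.}
Let $\delta=1/(\Lambda\ceil{\log N}^{d})$. We take all tiles that Lemma~\ref{lem:tile} provides for the points of $S$, without pruning. There are at most $\kappa n$ of them, and $\kappa=(b\log N)^{O(1)}$. Some tiles are \emph{selected}. For a selected tile $\beta$ of scale $\sigma$ we store two lists,
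\[ L_\beta=A_\sigma(\beta^-)\setminus H_\sigma(\beta^-)\quad\text{and}\quad E_\beta=A_\sigma(\beta^+)\setminus A_\sigma(\beta^-). \]
These lists involve all colors, and the color of $\beta$ itself plays no role in them.

\begin{fact}\label{fact:select}
The tiles can be selected so that their lists have total length $O(\kappa n\delta^{-1}\log N)$ and the following holds for all $q\in G$ and all $\sigma$. If $A(q)\neq\emptyset$ and $q$ lies in at least $\delta|A(q)|$ tiles of scale $\sigma$, then $q$ lies in a selected tile of scale $\sigma$.
\end{fact}
\begin{proof}
For a tile $\beta$ of scale $\sigma$, let $a_\beta=|A_\sigma(\beta^-)|\ge1$. Select each tile independently with probability $\min\{1,C\ln N/(\delta a_\beta)\}$, where $C$ is a large constant. By (T2), $|L_\beta|+|E_\beta|\le2a_\beta$. This bounds the expected total length.

If $q\in\beta$, then $a_\beta\le|A(q)|$. So if $q$ lies in at least $\delta|A(q)|$ tiles of scale $\sigma$, the probability that none is selected is at most $N^{-C}$. There are only $N^{O(1)}$ pairs $(q,\sigma)$. By the union bound and Markov's inequality, both properties hold with constant probability. They can be checked in polynomial time.
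\end{proof}

For each scale we keep two structures of Fact~\ref{fact:stab}, one for all tiles of that scale and one for the selected ones. We also keep a range tree for each color, which tests whether $c\in A(q)$ in $O(\log^dN)$ time.

\paragraph{Answering Queries.}
Let $k=|A(q)|$. For each scale $\sigma$ we look for a selected tile of scale $\sigma$ that contains $q$, and proceed as follows.
\begin{itemize}
\item If there is none, we report the colors of all tiles of scale $\sigma$ that contain $q$, and we set $L_\sigma=\emptyset$. By Fact~\ref{fact:select} there are at most $\delta k$ such tiles.
\item Otherwise let $\beta$ be the first one found. We test each color of $E_\beta$ and report those that belong to $A(q)$. By (T2) there are at most $\delta k$ tests. We set $L_\sigma=L_\beta$.
\end{itemize}
By the choice of $\delta$, these steps take $O(\plog N+k)$ time over all scales. Finally we report the union of the lists $L_\sigma$, using Lemma~\ref{lem:merge}. Duplicates are removed by marking.

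Every reported color belongs to $A(q)$, because $L_\beta\subseteq A_\sigma(\beta^-)\subseteq A(q)$. Conversely, let $c\in A(q)$. Then $q$ lies in some tile of color $c$. Let $\sigma$ be its scale. If no selected tile of scale $\sigma$ contains $q$, then $c$ is reported directly. Otherwise let $\beta$ be the selected tile that the query uses. By (T1), $c$ is new for $q$ at $\sigma$. Thus $c\in A_\sigma(\beta^+)$ and $c\notin H_\sigma(\beta^-)$, which means that $c\in E_\beta\cup L_\beta$.

\paragraph{Order of Merging.}
For each $J$ we arrange the lists $L_{(J,\tau)}$ in a quadtree on the vectors $\tau\in\{0,\dots,h\}^J$. The nodes on level $i$ are the dyadic cubes of side $2^i$. The $O(1)$ trees are joined under a common root. This defines one request for each $q\in G$, so there are $N^{O(1)}$ requests.

\begin{fact}\label{fact:volume}
The request of $q$ has volume $O(kh^\gamma)$.
\end{fact}
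\begin{proof}
Consider a color of $L_\sigma=L_\beta$ that is not new for $q$ at $\sigma$. It belongs to $A_\sigma(q)$, and hence to $H_\sigma(q)\setminus H_\sigma(\beta^-)$. By (T2), this set has at most $\delta|H_\sigma(\beta^-)|\le\delta k$ elements. There are therefore at most $\Lambda\delta k$ such entries in all lists. Each is counted on $O(\log\log N)$ levels, so together they contribute $O(k)$ to the volume.

For the other entries, fix a color $c\in A(q)$ and a set $J$ of size $j\ge1$. The vectors $\tau$ at which $c$ is new form an antichain, by Fact~\ref{fact:anti}. Suppose that two cubes of side $2^i$ differ by a positive multiple of $(2^i,\dots,2^i)$. Then every vector in one is smaller than every vector in the other, so the antichain meets at most one of them. Thus it meets at most one cube on each diagonal, and $O((1+h/2^i)^{j-1})$ cubes on level $i$.

The sum over all levels is $O(h^{j-1})$ if $j\ge2$, and $O(\log(h+1))$ if $j=1$. Both are $O(h^\gamma)$, since $j\le D$ and $\gamma\ge1$. The set $J=\emptyset$ and the common root add $O(k)$ in total.
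\end{proof}

Lemma~\ref{lem:merge} now shows that, for every $2\le b\le N$, space $N(b\log N)^{O(1)}$ suffices for query time
\[ O\Bigl(\plog N+k+k(\log_bN)^\gamma\,\frac{\log\log N}{\log N}\Bigr). \]
We may choose $b=\ceil{\log N}$, or we may choose $b$ so that $(\log_bN)^\gamma=\Theta(\log N/\log\log N)$. These choices give the two parts of the next theorem.

\begin{theorem}\label{thm:ram}
For every $d\ge4$, color reporting queries in $d$ dimensions can be answered in the word RAM
\begin{itemize}
\item[(a)] in $O(\plog N+k(\log N/\log\log N)^{\floor{d/2}-2})$ time with $N\plog N$ space;
\item[(b)] in $O(\plog N+k)$ time with $N\cdot2^{O((\log N)^{1-1/\gamma}(\log\log N)^{1/\gamma})}=N^{1+o(1)}$ space, where $\gamma=\floor{d/2}-1$.
\end{itemize}
In particular, for $d=4$ and $d=5$, queries can be answered in $O(\plog N+k)$ time with $N\plog N$ space.
\end{theorem}

\section{A Matching Lower Bound in External Memory}\label{sec:lower}
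We use the indexability model of Hellerstein et al.~\cite{HKMPS02}, with the natural notion of an answer for colors. An \emph{indexing scheme} of \emph{redundancy} $\rho$ consists of at most $\rho N/B$ blocks. Each block holds at most $B$ points of $S$, and a point may be copied into many blocks. A set of blocks \emph{answers} a query if, for every color in the range, it contains at least one point of that color in the range. The cost of a query is the least number of blocks that answer it. Finding these blocks and removing duplicates are free. The lists of Theorem~\ref{thm:upper} form such a scheme, because every entry that a query reads holds a point in the range.

Fix a constant $\eps>0$ and parameters $\rho,r,t_0\ge1$, where $B\ge\log^{d+1}N$ and $t_0B\le N^{1-\eps}$. We construct a set of $N$ points on which query cost $t_0+rk/B$ forces $r$ to be large. In the construction, a few colors of each answer have only one point in the range. These points are spread thinly over many long lists, and their positions cannot be predicted when the blocks are formed.

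\paragraph{The Points.}
Let
\[ s=\ceil{\rho\log^{D+2}N},\qquad m=\Bigl\lfloor\frac{\eps\log N}{2\log s}\Bigr\rfloor,\qquad T=\ceil{9m\ln N}. \]
We will show that $r=\Omega(m^{\gamma})$. We may assume $m\ge2$. Note that $m\le\log N/\log\log N$.

A query is a tuple $x=(x_1,\dots,x_D)$ of integers, each with $m$ digits in base $s$. A \emph{shape} is a vector $I=(i_1,\dots,i_D)$ of non-negative integers with sum $m-1$. The number $F$ of shapes satisfies $m^{\gamma}/\gamma!\le F\le m^{\gamma}$. A \emph{cell} of shape $I$ fixes the first $i_j$ digits of $x_j$ for each $j$. There are $s^{m-1}$ cells of each shape, and they partition the queries. The \emph{next digits} of $x$ for the shape $I$ are the digits in position $i_j+1$ of $x_j$, for $j=1,\dots,D$.

A cell is a box $\prod_j[a_j,b_j]$. We represent it by the point $(a_1,-b_1,\dots,a_D,-b_D)$, and we represent $x$ by the dominance query $(x_1,-x_1,\dots,x_D,-x_D)$. If $d$ is odd, we append a zero to both. The point lies in the query range exactly when $x$ lies in the cell. Cells of all shapes and this representation are also used in lower bounds for rectangle stabbing; see~\cite{AAL12}.

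We use $K=\floor{N/(Fs^{m-1})}$ colors. Since $s^m\le N^{\eps/2}$, we have
\begin{equation}\label{eq:K}
K\ge N^{1-\eps}\ge t_0B\qquad\text{and}\qquad N\le2KFs^{m-1}.
\end{equation}
For every coordinate $j$, position $i$, and digit value $a$, we choose a set $Z_{j,i,a}$ of colors. We say that the digit $a$ in position $i$ of $x_j$ \emph{kills} the colors of $Z_{j,i,a}$. A cell receives a point of color $c$ if none of its $m-1$ fixed digits kills $c$. This creates at most $N$ points. Coinciding points can be separated by decreasing their coordinates by less than $1$. We add points outside all query ranges to reach exactly $N$.

The point of color $c$ in a cell of shape $I$ is \emph{critical} for $x$ if $x$ lies in the cell and each of the $D$ next digits of $x$ for $I$ kills $c$. Any other shape $I'$ has $i'_j>i_j$ for some $j$, so the cell of shape $I'$ that contains $x$ has no point of color $c$. Thus a critical point is the only point of its color in the range, and it must be read.

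\begin{fact}\label{fact:random}
The sets $Z_{j,i,a}$ can be chosen so that:
\begin{itemize}
\item[(a)] the average number of critical points per query is at least $KF/(4m^D)$;
\item[(b)] for all $j$ and $i$ and every set $Y$ of colors, fewer than $T$ digit values $a$ satisfy $|Y\cap Z_{j,i,a}|>(2/m)\max\{|Y|,T\}$.
\end{itemize}
\end{fact}
\begin{proof}
Put each color into each set independently with probability $1/m$. Fix $j$, $i$, and the size of $Y$, and let $y=\max\{|Y|,T\}$. For a given $Y$, each digit value satisfies the inequality in (b) with probability at most $e^{-y/(3m)}$, independently of the others. There are at most $N^y$ choices of $Y$ and at most $N^T$ choices of $T$ digit values. Since $y\ge T\ge9m\ln N$, the number $Ty/(9m)$ is at least $y\ln N$ and at least $T\ln N$. So the probability of a violation is at most
\[ N^{y}N^{T}e^{-Ty/(3m)}\le e^{-Ty/(9m)}\le N^{-9}. \]
Summing over $j$, $i$, and the sizes, we see that (b) fails with probability at most $1/N$.

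For a fixed query, color, and shape, a critical point occurs with probability $(1-1/m)^{m-1}m^{-D}\ge1/(em^D)$. So the average in (a) has expectation at least $KF/(em^D)$. The average never exceeds $K$. Hence the outcomes that violate (b) contribute at most $K/N=o(KF/m^D)$ to this expectation, and some outcome satisfies both (a) and (b).
\end{proof}

\begin{fact}\label{fact:sample}
Fix a shape and a set $Y$ of colors, and choose the $D$ next digits uniformly at random. With probability at least $1-DT/s$, the number of colors in $Y$ that are killed by all $D$ digits is at most $(2/m)^D(|Y|+m^DT)$.
\end{fact}
\begin{proof}
Let $y_j=(2/m)^j(|Y|+m^DT)$, so that $y_j\ge T$ for $0\le j\le D$. Let $Y_j$ be the set of colors in $Y$ that are killed by each of the first $j$ of these digits. We have $|Y_0|\le y_0$. If $|Y_{j-1}|\le y_{j-1}$, then by Fact~\ref{fact:random}(b) we have $|Y_j|\le y_j$ for all but fewer than $T$ values of the $j$-th digit.
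\end{proof}

\paragraph{Counting Blocks.}
Consider any indexing scheme of redundancy $\rho$ for these points. Take a block, a shape $I$, and a query $x$. Let $Y_I$ be the set of colors of those points of the block that belong to the cell of shape $I$ containing $x$. We call these copies of points \emph{exceptional} for $x$ if the bound of Fact~\ref{fact:sample} fails for $Y_I$ and the next digits of $x$.

A random query lies in a given cell with probability $s^{-(m-1)}$. Conditioned on this event, its next digits are uniform. The scheme stores at most $\rho N$ copies. By Fact~\ref{fact:sample} and~\eqref{eq:K}, the average number of exceptional copies per query is at most
\[ \rho N\cdot s^{-(m-1)}\cdot\frac{DT}{s}\ \le\ \frac{2\rho KFDT}{s}\ \le\ \frac{KF}{8m^D}. \]
The last step uses $16DTm^D\le\log^{D+2}N$. Comparing with Fact~\ref{fact:random}(a), we find a query $x$ that has at least $KF/(8m^D)$ critical points without any exceptional copy.

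The sets $Y_I$ of one block satisfy $\sum_I|Y_I|\le B$. Therefore a block contains at most
\[ \sum_I(2/m)^D\bigl(|Y_I|+m^DT\bigr)\ \le\ (2/m)^D\bigl(B+Fm^DT\bigr)\ \le\ 2B(2/m)^D \]
of these critical points. Here we used $Fm^DT\le\log^{2D+1}N\le B$. All critical points must be read, so $x$ costs at least $KF/(2^{D+4}B)$ blocks.

On the other hand, $k\le K$ and $t_0\le K/B$, so the assumed cost of $x$ is at most $(r+1)K/B$. Hence $2r\ge F/2^{D+4}=\Omega(m^\gamma)$.

\begin{theorem}\label{thm:lower}
Let $d\ge4$ and $\eps>0$ be constants. Let $\rho,r,t_0\ge1$, $B\ge\log^{d+1}N$, and $t_0B\le N^{1-\eps}$. There is a set of $N$ colored points in $\mathbb{R}^d$ with the following property. If an indexing scheme of redundancy $\rho$ answers every dominance query with at most $t_0+rk/B$ blocks, then
\[ r=\Omega\Bigl(\Bigl(\frac{\log N}{\log(\rho\log N)}\Bigr)^{\floor{d/2}-1}\Bigr). \]
\end{theorem}

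Theorem~\ref{thm:upper} with $b=\rho^{\Theta(1)}$ matches this bound once $\rho$ exceeds a fixed power of $\log N$. Thus, for such $\rho\le N$ and for $\log^{d+1}N\le B\le N^{1-\eps}$, the best overhead that can be achieved with a polylogarithmic additive term is
\[ r=\Theta\bigl((\log N/\log\rho)^{\floor{d/2}-1}\bigr). \]
The overlap in Theorem~\ref{thm:cover} is also optimal for $b\ge\log N$. Indeed, by Fact~\ref{fact:stab}, covers with asymptotically smaller overlap would give an indexing scheme that contradicts Theorem~\ref{thm:lower}.

\setcounter{section}{0}
\renewcommand\thesection{A.\arabic{section}}

\section{Merging Lists of Colors}\label{sec:merge}
In this section we prove Lemma~\ref{lem:merge}. Storing sets as packed hash values at several resolutions is an idea of Bille, Pagh, and Pagh~\cite{BPP07}. Their algorithm spends constant time on every occurrence of an output element, which for a union is the total length of the lists. We look up only one occurrence of each hash value, and we use fingerprints to detect the rare cases in which this loses a color.

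Let $\lambda=\plog N$ be a power of two that is at least $\log N$ and at least the number of nodes in any request. The \emph{resolution} of a request is the power of two $K$ such that its longest list has length in $[K,2K)$. Thus $K\le k<2\lambda K$. If $K<\lambda^5$, or if all lists are empty, we scan the lists in $O(\lambda^6)$ time. Otherwise we scan the lists that are shorter than $K/\lambda$, in $O(K)$ time, and from then on treat them as empty.

\paragraph{The Data Structure.}
For each resolution $K\ge\lambda^5$, every color is assigned one of $K/\lambda$ \emph{buckets} and one of $\lambda^6$ \emph{keys}. Every color $c$ also receives a \emph{fingerprint} $g(c)\in\{1,\dots,N^C\}$, where $C$ is a large constant. All these choices are uniform and independent.

A list $L$ is stored at each of the $O(\log\log N)$ resolutions $K\ge\lambda^5$ with $K/\lambda\le|L|<2K$. For each bucket we store:
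\begin{itemize}
\item[(i)] an array of the colors of $L$ in the bucket, with their fingerprints;
\item[(ii)] the sum of these fingerprints;
\item[(iii)] a packed sequence, sorted by key, with one record for each key that occurs.
\end{itemize}
A record holds its key, the number of entries with that key, and the array position of one such entry, which we call the \emph{representative}. It also has a field for the number of a leaf, which is filled in during a query. Part (iii) is omitted if the array has more than $4\lambda^2$ entries. A record therefore takes $O(\log\log N)$ bits. There are at most $|L|$ buckets, so each resolution needs $O(|L|)$ words.

\paragraph{Answering Requests.}
We process the buckets one at a time. For each bucket we copy the packed sequences of the leaves, fill in the leaf numbers, and merge the sequences up the tree. When two records have the same key, we add their counts and keep the first representative.

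Two sequences with $x$ records in total can be merged in $O(1+x\log\log N/\log N)$ time by table lookup. In one step we read the next $\Theta(\log N/\log\log N)$ records of each sequence, at most $\frac12\log N$ bits in all. The table returns the merged records up to the smaller of the two last keys, and the number of records consumed from each side. Every step exhausts one of the two pieces. Leaf numbers are filled in by table lookup at the same speed.

The sequence at a node has at most one record for each distinct color below that node in the bucket. Summing over nodes and buckets, all merges take
\[O(\lambda\cdot K/\lambda+V\log\log N/\log N)\]
time.

At the root we look up the representative $c_i$ of each record, and let $m_i$ be its count. We compare $\sum_im_i\,g(c_i)$ with the total of the sums (ii) over the leaves. If they are equal, we report the colors $c_i$. Otherwise we scan the arrays (i) of this bucket at all leaves. Apart from these scans, this takes $O(k)$ time over all buckets. Repeated colors are removed by marking.

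\paragraph{Analysis.}
Fix a request. Call a bucket \emph{dirty} if two distinct colors of the answer lie in it and have the same key. We claim that each of the following statements fails with probability at most $N^{-C+1}$.
\begin{enumerate}
\item \emph{Every bucket holds at most $4\lambda^2$ colors of the answer.} The expected number in a bucket is less than $2\lambda^2$, and $\lambda\ge\log N$. The Chernoff bound applies.
\item \emph{At most $8K/\lambda^3$ buckets are dirty.} Reveal the buckets and keys of the $k<2\lambda K$ colors one at a time. Whatever came before, a color repeats an earlier pair with probability less than $2\lambda K/(K\lambda^5)=2/\lambda^4$. So the number of repeats is stochastically dominated by a binomial variable with mean $4K/\lambda^3\ge4\lambda^2$. The Chernoff bound applies again.
\item \emph{The comparison fails in exactly the dirty buckets.} In a bucket that is not dirty, the two sides are identical sums. In a dirty bucket, some color $c$ occurs but is not a representative at the root. The difference of the two sides is then a linear form in the fingerprints with a non-zero coefficient at $g(c)$. Its coefficients do not depend on the fingerprints, so it vanishes with probability at most $N^{-C}$. There are at most $N$ buckets.
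\end{enumerate}
Suppose that all three statements hold. By the first, all required packed sequences exist, and all counts are at most $4\lambda^3$ and fit in their fields. By the third, the output is correct. The scans of dirty buckets read at most $(8K/\lambda^3)\cdot\lambda\cdot4\lambda^2=O(k)$ entries.

There are only $N^{O(1)}$ requests. For large $C$, the three statements therefore hold for all requests at once with probability at least $1/2$. The preprocessing algorithm checks this and repeats the random choices if necessary. This completes the proof of Lemma~\ref{lem:merge}.

\end{document}
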